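\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title[Diameter estimate for the $L_p$ dual Minkowski problem]{The exact range of the diameter estimate for the $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge2$, we determine all pairs $(p,q)\in\R^2$ for which positive solutions to the $L_p$ dual Minkowski problem satisfy a uniform diameter estimate when the density lies between two positive constants. No symmetry or smoothness is assumed. We also determine the range for solutions that may have the origin on their boundary. It is obtained by removing the pairs with $4-n<p<1$ and $q>p$.
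\end{abstract}

\maketitle

\section{Introduction}

Minkowski type problems ask for a convex body with a prescribed geometric measure on the sphere $\bS^{n-1}$. The $L_p$ dual Minkowski problem of Lutwak, Yang, and Zhang \cite{LYZ} has two real parameters. It contains the $L_p$ Minkowski problem \cite{Lut} ($q=n$) and the dual Minkowski problem \cite{HLYZ} ($p=0$).

Let $K\subset\R^n$ be a convex body containing the origin, with support function $h=h_K$ and Gauss map $\nu$. Up to normalization, its \emph{$L_p$ dual curvature measure} is
\[
\widetilde C_{p,q}(K,\omega)=\int_{\nu^{-1}(\omega)}(x\cdot\nu)^{1-p}|x|^{q-n}\dd\cH^{n-1}(x).
\]
We call $K$ a \emph{solution} if $\mathrm d\widetilde C_{p,q}(K,\cdot)=f\dd u$. This is the weak form of
\begin{equation}\label{eq:MP}
h^{1-p}(h^2+|\nabla h|^2)^{\frac{q-n}2}\det(\nabla^2h+hI)=f\quad\text{on }\bS^{n-1}.
\end{equation}
A solution is \emph{positive} if $h>0$, that is, if the origin is interior. As usual (see \cite{BF,BCLS1}), only positive solutions are considered when $q\le0$, and $\{x\in\partial K:x\cdot\nu=0\}$ is required to be $\cH^{n-1}$-null when $p\ge1$. We say that \emph{the diameter estimate holds} for a class of solutions if, for every $\Lambda\ge1$, its members with $1/\Lambda\le f\le\Lambda$ satisfy $\operatorname{diam}K\le C(n,p,q,\Lambda)$.

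For $q<p$, smooth solutions are bounded by the maximum principle. For $q=p$ the equation is invariant under dilations, so there is no estimate. The question is what happens for $q>p$. When $q=n$, Chou and Wang \cite{CW} treated $p>1$, and examples of Jian, Lu, and Wang \cite{JLW} rule out the estimate for $-n<p<-1$. In the plane, estimates are due to Chen and Li \cite{CL} for $p=0<q$, to Du \cite{Du} for $0<p<1$ and $q=2$, and to Kim and Lee \cite{KL} for $0<p<1$ and $q\ge2$.

In higher dimensions, Chen, Feng, and Liu \cite{CFL} settled the case $p=0$, $q=n=3$, and asked about general $n$. B\"or\"oczky and Saroglou \cite{BS} stated this question for positive solutions with $0\le p<1$ and $q=n$. They answered it for $n\le3$, and for $n=4$, $p=0$. B\"or\"oczky, Chen, Liu, and Saroglou studied $q$ close to $n$ and symmetric bodies in \cite{BCLS1}, and proved the estimate for $n=3$, $0\le p<1$, $q>2+p$ in \cite{BCLS2}. They asked whether it holds for all solutions when $-1<p<1$ and $q>n-1$ \cite[Problem 1.1]{BCLS2}. Recently Chen, Tang, and Wang \cite{CTW} bounded smooth solutions for $0<p<q$ and $1<q\le n$, using a gradient estimate that involves $\|f\|_{C^1}$.

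Our first result settles the question for positive solutions, for all $n$, $p$, and $q$.

\begin{theorem}\label{thm:pos}
Let $n\ge2$ and $p,q\in\R$. The diameter estimate holds for positive solutions if and only if either $q<p$, or $q>p$ and neither of the following conditions is satisfied:
\begin{itemize}
\item[(A)] $p<-k$ and $q>n-k$ for some integer $1\le k\le n-1$;
\item[(B)] $q<n-2$ and $q\le-(n-2)p$.
\end{itemize}
\end{theorem}

Thus the estimate holds in every dimension when $0\le p<q$. For $-1<p<0$, $q>p$, and $n\ge3$, it holds exactly when $q>(n-2)|p|$. For the $L_p$ Minkowski problem it holds exactly when $p\ge-1$ and $p\ne n$, which answers the question in \cite{CFL,BS} affirmatively.

As in \cite{CL,CFL,KL}, we prove the estimate by showing that the John ellipsoid cannot degenerate. As in \cite{BS,BCLS1}, we normalize this ellipsoid and single out the span of its longest axes. The new ingredient is a bound for the measure of the normals at which $h$ is small although the boundary point is far from the origin (Lemma~\ref{lem:slice}). It forces a thin solution to look like a thin cone near the origin.

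Our second result says when such cones actually occur, once the origin is allowed to lie on the boundary.

\begin{theorem}\label{thm:all}
Let $n\ge2$, $p\in\R$, and $q>0$. The diameter estimate holds for all solutions if and only if it holds for positive solutions and the following condition is not satisfied:
\begin{itemize}
\item[(C)] $4-n<p<1$ and $q>p$.
\end{itemize}
\end{theorem}

Whenever the estimate holds in either theorem and $q>p$, the proof also shows that $K$ contains a ball of radius $1/C$. Hence \cite[Problem 1.1]{BCLS2} has an affirmative answer for $n\le3$, and for $n=4$ with $p\le0$. In all other cases the answer is negative. We point out that \cite[Theorem 1.6(b)]{BCLS1}, as stated in the arXiv version, includes $n=q=4$ and $0<p<1$ with the origin allowed on the boundary. The explicit example in Lemma~\ref{lem:C} contradicts that part of the statement. By Theorem~\ref{thm:pos}, it is true for positive solutions.

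Section~\ref{sec:measure} contains the estimates for $\widetilde C_{p,q}$ on which the proofs rest. The two directions of Theorem~\ref{thm:pos} are proved in Sections~\ref{sec:diam} and~\ref{sec:ex}, and Theorem~\ref{thm:all} is proved in Section~\ref{sec:zero}. For standard facts on convex bodies we refer to \cite{Sch}.

\section{\texorpdfstring{$L_p$}{Lp} dual curvature measure and John ellipsoid}\label{sec:measure}

Let $K$ be a solution with $1/\Lambda\le f\le\Lambda$. The symbols $\lesssim$ and $\approx$ hide constants depending on $n,p,q,\Lambda$. We extend $h$ homogeneously and write $X=Dh$, so that $X(u)$ is the unique boundary point with normal $u$ for almost every $u$. The equation shows that $h>0$ almost everywhere and that, for Borel functions $F\ge0$,
\begin{equation}\label{eq:T}
\int_{\partial K\cap\{x\cdot\nu>0\}}F(x,\nu)|x|^{q-n}\dd\cH^{n-1}\approx\int_{\bS^{n-1}}F(X,u)h^{p-1}\dd u.
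\end{equation}
If $\Sigma\subset\partial K\cap\{x\cdot\nu>0\}$ and $\Psi\ge0$ is homogeneous of degree $\beta-n$ with $\beta>0$, then
\begin{equation}\label{eq:cone}
\int_\Sigma\Psi(x)\,x\cdot\nu\dd\cH^{n-1}=\beta\int_{[0,1]\Sigma}\Psi\dd x.
\end{equation}

By John's theorem we may assume that $z+E\subset K\subset z+nE$, where $E=AB_1$, $A=\operatorname{diag}(r_1,\dots,r_n)$, and
\[
R:=r_1\ge r_2\ge\dots\ge r_n.
\]
Since $0\in K$, we have $z\in nE$ and $K\subset2nE$. Put $\|w\|=|A^{-1}w|$ and $\bar K=A^{-1}K$. A bar marks quantities associated with $\bar K$. Define
\[
m=\int_{\bS^{n-1}}|Au|^p\dd u,\qquad g(x)=\Big|\frac{Ax}R\Big|^{q-n},\qquad\phi(v)=\frac{|A^{-1}v|^{-n-p}}{m\det A}.
\]
Under the substitution $u=A^{-1}v/|A^{-1}v|$ we have $|Au|^p\dd u=m\phi\dd v$ and $h^p\dd u=m\bar h^p\phi\dd v$. In particular, $\phi$ is a probability density.

We will use two elementary facts.
\begin{itemize}
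\item[(F1)] If $B_\rho(y)\subset\bar K$ and the ray from the origin through $y$ leaves $\bar K$ at $x$, then $x\cdot\nu\ge y\cdot\nu+\rho\ge\rho$.
\item[(F2)] For $Y\subset K$ and $w\ne0$, let $Y^w$ be the set of points at which the rays $y+tw$, $y\in Y$, leave $K$. Then
\[
\int_{Y^w}(\nu\cdot w)_+\dd\cH^{n-1}\gtrsim\|w\|\,|Y|.
\]
\end{itemize}
Indeed, the last integral is $|w|$ times the measure of the projection of $Y$ along $w$, and chords parallel to $w$ have length at most $4n|w|/\|w\|$. The same argument applies to $\bar K$ with the Euclidean norm, and to the sections $K\cap\{x_1=s\}$.

The first lemma is a counterpart of \cite[Lemma 2.1]{KL}. It extends \cite[Lemma 4.1]{BCLS2} to all $n,p,q$.

\begin{lemma}\label{lem:total}
We have $R^{q-n}\det A\approx m$. Consequently,
\begin{equation}\label{eq:Tbar}
\int_{\partial\bar K\cap\{x\cdot\nu>0\}}F(x,\nu)g(x)\dd\cH^{n-1}\approx\int_{\bS^{n-1}}F(\bar X,v)\bar h^{p-1}\phi\dd v,
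\end{equation}
and
\begin{equation}\label{eq:lower}
R^{q-n}\det A\gtrsim R^p.
\end{equation}
\end{lemma}

\begin{proof}
The map $A$ multiplies cone volumes by $\det A$. Hence \eqref{eq:T} gives \eqref{eq:Tbar} with the additional factors $R^{q-n}\det A$ on the left and $m$ on the right. We compare these factors, assuming without loss of generality that $\bar z_1\ge0$.

The rays through $B_{1/4}(\bar z+e_1/2)$ leave $\bar K$ in a set of area $\gtrsim1$. On this set $x_1\ge1/4$, so $g\approx1$, and $x\cdot\nu\approx1$ by (F1). Therefore $R^{q-n}\det A\lesssim m$.

On the cap $V=\{|v-e_1|\le1/(8n)\}$ we have $\bar h\ge3/4$ and $\bar X_1\ge1/2$. Thus $m\int_V\phi\lesssim R^{q-n}\det A$, and it remains to see that $\int_V\phi\gtrsim1$. If $n+p\le0$, then $\phi\approx\max\phi$ on $V\cap\{|v_n|\ge1/(20n)\}$. If $n+p>0$, exchanging $v_1$ with the coordinate of largest modulus does not decrease $\phi$. So the region $\{v_1=\max_i|v_i|\}$ has mass at least $1/(2n)$. In the chart $v\parallel(1,y)$, a fixed contraction $y\mapsto cy$ maps this region into $V$ and changes $\phi$ by bounded factors. This proves the claim.

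Finally, $R|u_1|\le|Au|\le R$ gives $m\gtrsim R^p$, and \eqref{eq:lower} follows.
\end{proof}

The next lemma uses only convexity, so it applies to $\bar K$ as well. Set
\[
N(t)=\int_{\bS^{n-1}}\min\{1,t/h\}^n\dd u.
\]
This function is bounded and nondecreasing, and $N(2t)\le2^nN(t)$.

\begin{lemma}\label{lem:slice}
For $e\in\bS^{n-1}$ and $a,t>0$,
\[
\big|\{u\in\bS^{n-1}:h(u)\le t,\ X(u)\cdot e\le-a\}\big|\le C(n)\frac ta N(t+h(e)).
\]
\end{lemma}

\begin{proof}
Let $W=\{y\in B_1:h(y)\le t\}$. The cone over the set in question lies in $W\cap\{\partial_eh\le-a\}$. Since $h$ is convex and nonnegative, the latter set meets each line parallel to $e$ in length at most $t/a$. The projection of $W$ along $e$ has measure at most $|W+[0,e]|$. Moreover,
\[
W+[0,e]\subset\{y\in B_2:h(y)\le t+h(e)\},
\]
and by polar coordinates this set has volume at most $C(n)N(t+h(e))$.
\end{proof}

\begin{lemma}\label{lem:key}
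Let $e\in\bS^{n-1}$ satisfy $h(-e)\ge c_0R$. If $w\in K$ and $|w|\le s$, then
\begin{equation}\label{eq:key}
\|w\|\lesssim\frac sR+\frac1{R^{1+p}}\int_0^{4nR}\min\{s,t\}\,t^{p-1}N(t+h(e))\dd t,
\end{equation}
with a constant that also depends on $c_0$. If $p\ge1$, this holds for all $w\in\R^n$ with $|w|\le s$, provided that $\min\{s,t\}$ is replaced by $s$.
\end{lemma}

\begin{proof}
The set $Y=K\cap\{x\cdot e\le-c_0R/2\}$ contains a homothetic copy of $K$ of ratio $\approx1$, so $|Y|\gtrsim\det A$. We may assume that $4n|w|/\|w\|\le c_0R/4$, since otherwise $\|w\|\lesssim s/R$. Then $x\cdot e\le-c_0R/4$ and $|x|\approx R$ on $Y^w$.

Since $w\in K$, we have $(u\cdot w)_+\le\min\{s,h(u)\}$. In particular, points with $x\cdot\nu=0$ do not contribute to (F2). With $D=\{X\cdot e\le-c_0R/4\}$, we deduce from \eqref{eq:lower}, (F2), and \eqref{eq:T} that
\begin{align*}
R^p\|w\|&\lesssim\int_D\min\{s,h\}h^{p-1}\dd u
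\lesssim\int_D\int_h^{2h}\min\{s,t\}t^{p-2}\dd t\dd u\\
&\le\int_0^{4nR}\min\{s,t\}t^{p-2}\,|D\cap\{h\le t\}|\dd t.
\end{align*}
Lemma~\ref{lem:slice} now gives \eqref{eq:key}. If $p\ge1$, then $\{x\cdot\nu=0\}$ is null, and the same argument works for any $w$ with the bound $(u\cdot w)_+\le s$.
\end{proof}

\section{Diameter estimate}\label{sec:diam}

The estimates in both theorems come from the following statement.

\begin{proposition}\label{prop:main}
Let $q>\max\{p,0\}$, and suppose that neither {\rm(A)} nor {\rm(B)} holds. If $p<1$, assume also that $h$ has at most one zero on $\bS^{n-1}$. Then $r_n\approx R\approx1$.
\end{proposition}

\begin{proof}
If $r_n\approx R$, then Lemma~\ref{lem:total} gives $R^q\approx R^p$, so $R\approx1$. Suppose, therefore, that $r_n/R\to0$ along a sequence of solutions. After passing to a subsequence, there is $1\le k\le n-1$ with
\[
r_k\approx R,\qquad r_{k+1}=o(R).
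\]
We suppress the index. From now on, constants may depend on the sequence but not on the index.

Let $L=\operatorname{span}\{e_1,\dots,e_k\}$, let $P_L$ be the orthogonal projection onto $L$, and put
\[
T=\min_{\bS^{n-1}\cap L}h=h(e).
\]
Then $h(-e)\ge r_k$, so Lemma~\ref{lem:key} applies with this $e$.

With $\lambda=T/(nR)\le2$, the set $P_LK$ contains $-\lambda P_Lz$. Choose $x\in K$ projecting to this point. Since $(x+\lambda(z+E))/(1+\lambda)\subset K$, we obtain
\begin{equation}\label{eq:inner}
w_0+\frac T{3nR}E\subset K\quad\text{for some }w_0\in L^\perp.
\end{equation}

We also note that, for $p<1$, the bound
\begin{equation}\label{eq:thin}
\|w\|\lesssim|w|/R\quad\text{for all }w\in K
\end{equation}
is impossible. Indeed, $h$ has at most one zero, so the closed cone generated by $K$ contains a half-space. Thus \eqref{eq:thin} would hold for $e_n$ or $-e_n$, giving $R\lesssim r_n$.

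\case{Case 1: $p>0$.}
The integral in \eqref{eq:key} is $\lesssim sR^p$. For $p<1$ this gives \eqref{eq:thin}. For $p\ge1$ we take $w=e_n$ and obtain $R\lesssim r_n$ directly.

\case{Case 2: $-1<p<0$.}
Put $\alpha=-p$. Since $q>0$ and (B) fails, $\kappa:=q-(n-2)\alpha>0$. Since $|u_1|^p$ is integrable, $R^{q-n}\det A\approx m\approx R^p$. Define
\[
\Phi=R^{-p}\int_{\bS^{n-1}}\max\{h,T\}^p\dd u,\qquad\mu(s)=\max\{1,T/s\}^\alpha.
\]
Then $\Phi\gtrsim1$, and $\Phi$ is finite by \eqref{eq:T} and \eqref{eq:cone}. We first show that $\Phi\lesssim1$.

Let $0<s\le R$ and $\tau=\max\{s,T\}$. The definition of $N$ gives
\[
\tau^pN(\tau)+\int_\tau^\infty t^{p-1}N(t)\dd t\lesssim\int_{\bS^{n-1}}\max\{h,\tau\}^p\dd u\lesssim\min\{\tau^p,\Phi R^p\}.
\]
The part $t\le\tau$ of the integral in \eqref{eq:key} is $\lesssim s^{1+p}N(\tau)=s\mu(s)\tau^pN(\tau)$. The remaining part is $\lesssim s\int_\tau^\infty t^{p-1}N(t)\dd t$. Hence
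\begin{equation}\label{eq:M}
\|w\|\lesssim\frac sRM(s)\quad\text{on }K\cap B_s,\qquad M(s):=\min\{(R/s)^\alpha,\Phi\mu(s)\}.
\end{equation}
We use $|w_1|\le s$ for the first coordinate and \eqref{eq:M} for the others. Bounding one factor $M(s)$ by $\Phi\mu(s)$ and the other $n-2$ by $(R/s)^\alpha$, we find
\[
s^{q-n}|K\cap B_s|\lesssim R^p(s/R)^qM(s)^{n-1}\le R^p(s/R)^\kappa\Phi\mu(s).
\]
Since $h\le|X|$, we have $\max\{h,T\}^p\le h^p/\mu(|X|)$. Thus \eqref{eq:T} and \eqref{eq:cone} yield
\[
\int_{\{s/2<|X|\le s\}}\max\{h,T\}^p\dd u\lesssim\frac{s^{q-n}|K\cap B_s|}{\mu(s)}\lesssim R^p(s/R)^\kappa\Phi.
\]
For $0<\sigma<1$, the set $\{|X|>\sigma R\}$ contributes at most $C_\sigma R^{q-n}|K|$. Summing over dyadic $s\le\sigma R$ gives $\Phi\le C\sigma^\kappa\Phi+C_\sigma$. A small choice of $\sigma$ proves $\Phi\lesssim1$.

If $T=0$ along a subsequence, \eqref{eq:M} now gives \eqref{eq:thin}. Otherwise, \eqref{eq:inner} and $0\in K$ provide $w\in K\cap L^\perp$ with $\|w\|=T/(3nR)>0$. Then $s=|w|\le r_{k+1}\|w\|=o(T)$. But \eqref{eq:M} gives $1\lesssim(s/T)^{1-\alpha}$, a contradiction.

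\case{Case 3: $p=0$, or $p\le-1$ and $q>n-k$.}
Since (A) fails, $p\ge-k$. Put $\phi_0=\min\phi=\phi(e_n)$. Then
\begin{equation}\label{eq:phi0}
\frac1{\phi_0}=\int_{\bS^{n-1}}|r_nA^{-1}v|^{-n-p}\dd v\to\infty
\end{equation}
by Fatou's lemma, because $|r_nA^{-1}v|\le|v-P_Lv|+o(1)$ and $n+p\ge n-k$.

Next, $g$ is bounded in $L^{1+\kappa}(\bar K)$ for some $\kappa>0$. If $q>n-k$, this follows from $g\lesssim1+|P_Lx|^{q-n}$. If $p=0$, it follows from $q>0$, since \eqref{eq:key} gives
\[
|K\cap B_{\sigma R}|\lesssim(\sigma\log(1/\sigma))^n\det A\qquad(0<\sigma\le1/2).
\]
The cone over $\partial\bar K\cap\{x\cdot\nu\le\delta\}$ has volume $\lesssim\delta$. By \eqref{eq:Tbar}, \eqref{eq:cone}, and H\"older's inequality, there is $\eta>0$ such that
\begin{equation}\label{eq:tail}
\int_{\{\bar h\le\delta\}}\bar h^p\phi\dd v\lesssim\delta^{2\eta}\qquad(\delta>0).
\end{equation}

Let $\bar e$ minimize $\bar h$ on $\bS^{n-1}$, so that $\bar h(-\bar e)\ge1$. For a small fixed $c$, the set
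\[
Y=\{x\in\bar K:x\cdot\bar e\le-1/2,\ |x_1|\ge c\}
\]
has volume $\gtrsim1$. Choose $w=\pm e_n$ with $w\cdot\bar e\le0$. Then $Y^w\subset Y$. By (F2), and because $\partial\bar K$ has bounded area, $\Sigma=Y^w\cap\{|\nu_n|\ge c'\}$ has area $\gtrsim1$ for a small fixed $c'$.

On $\Sigma$ we have $g\approx1$ and $\phi(\nu)\approx\phi_0$. Also $x\cdot\nu>0$ there, since $\nu\ne\bar e$ and $\bar h$ can vanish only at $\bar e$. Using \eqref{eq:Tbar}, and then Lemma~\ref{lem:slice} as in the proof of Lemma~\ref{lem:key}, we get
\[
1\lesssim\phi_0\int_{\{\bar X\cdot\bar e\le-1/2\}}\bar h^{p-1}\dd v
\lesssim\phi_0\int_{\bar h(\bar e)}^{4n}t^{p-1}\bar N(2t)\dd t
\lesssim\phi_0\int_{\bS^{n-1}}\bar h^{p-\eta}\dd v.
\]
By \eqref{eq:tail} and a dyadic decomposition, the last term is $\lesssim\phi_0\delta^{p-\eta}+\delta^\eta$ for every $\delta>0$. For small fixed $\delta$ this contradicts \eqref{eq:phi0}.

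\case{Case 4: $p\le-1$ and $q\le n-k$.}
Since (B) fails, $q\ge n-2$. Thus either $k=1$, or $k=2$ and $q=n-2$.

We first claim that $T=o(R)$. Otherwise, by \eqref{eq:inner}, along a subsequence $\bar K$ contains a ball $B_{2c}(y)$ with $y\in L^\perp$ and $c>0$ fixed. Applying (F1), \eqref{eq:cone}, and \eqref{eq:Tbar} to the rays through $B_c(y)$ gives $\int_{B_c(y)}g\lesssim1$. However, $g\ge(|P_Lx|+o(1))^{q-n}$ and $q-n\le-k$, so this integral tends to infinity. The claim follows.

\case{Case 4a: $k=2$ and $q=n-2$.}
By \eqref{eq:T}, \eqref{eq:cone}, and Lemma~\ref{lem:total},
\begin{equation}\label{eq:moment}
\mathcal I:=\int_{\bS^{n-1}}|X|h^p\dd u\lesssim\int_K\frac{\mathrm dx}{|P_Lx|}\lesssim\frac{\det A}R\approx Rm.
\end{equation}
Put $\Pi(t)=\prod_{i\ge3}\min\{1,t/r_i\}$. The set $\{u:|Au|\le t\}$ has measure $\lesssim(t/R)^2\Pi(t)$ and is empty for $t<r_n$. Therefore
\begin{equation}\label{eq:mupper}
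Rm\lesssim R^{p+1}+\int_{r_n}^Rt^p\,\frac tR\,\Pi(t)\dd t.
\end{equation}

To bound $\mathcal I$ from below, choose a unit vector $e'\in L\cap e^\perp$ with $h(e')\ge r_2$. Consider the points $y=ae+\sum_{i\ge3}y_ie_i$ with $0\le a\le1$, $|y_i|\le1$ for $i<n$, and $1\le y_n\le2$. They satisfy $h(y)\le aT+2n\sum_{i\ge3}r_i|y_i|$. So, for a fixed large $C_1$ and $r_n\le t\le R$, those with $h(y)\le C_1t$ have measure $\gtrsim\min\{1,t/T\}\Pi(t)$. Here $t/T=\infty$ if $T=0$.

For a fixed large $C_2$ we have $h(y+C_2e')\ge C_1R$. The segments $[y,y+C_2e']$ lie in a fixed annulus. Integrating the homogeneous function $|Dh|h^p$ along them gives
\begin{equation}\label{eq:Ilower}
\mathcal I\gtrsim\int\!\!\int_{h(y)}^{C_1R}t^p\dd t\dd y\gtrsim\int_{r_n}^Rt^p\min\{1,t/T\}\Pi(t)\dd t.
\end{equation}
Since $p\le-1$ and $\max\{T,r_3\}=o(R)$, it follows that $R^{p+1}=o(\mathcal I)$.

Fix $0<\eta<1$. Eventually $t/R\le\eta\min\{1,t/T\}$ for all $t\le\eta R$. Then \eqref{eq:mupper} and \eqref{eq:Ilower} give $Rm\le C\eta\mathcal I+C_\eta R^{p+1}$. Hence $Rm=o(\mathcal I)$, contrary to \eqref{eq:moment}.

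\case{Case 4b: $k=1$ and $n-2\le q\le n-1$.}
We may assume that $e=-e_1$. Write $x=(x_1,x')$, and put
\[
R_1=h(e_1)\approx R,\qquad d=\max\{T,r_2\},\qquad\mathcal L=\log(R/d)\to\infty.
\]
Let $E'=E\cap e_1^\perp$, with $(n-1)$-volume $|E'|$ and support function $\ell(\theta)\le r_2$ on $\bS^{n-2}$. We parametrize normals by $\lambda e_1+\theta$ and set $H(\lambda,\theta)=h(\lambda e_1+\theta)$. For bounded $\lambda$ we have $\mathrm du\approx\mathrm d\lambda\dd\theta$ and $h(u)\approx H$. Moreover,
\begin{equation}\label{eq:H}
\partial_\lambda H=X_1,\qquad|H-\lambda X_1|\le2n\ell,\qquad|H-\max\{\lambda R_1,-\lambda T\}|\le2n\ell.
\end{equation}
For $s\ge r_2$, define
\[
I(s)=\int_{\bS^{n-2}}\int_{\ell(\theta)}^{2s}t^p\dd t\dd\theta.
\]
Since $m\approx R^p+\int\!\int_0^1(\lambda R+\ell)^p\dd\lambda\dd\theta$, we have
\begin{equation}\label{eq:IR}
I(R)\approx Rm\approx R^{q-n+2}|E'|.
\end{equation}
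If $p<-1$, then $I(d)\approx I(R)\approx\int\ell^{p+1}\dd\theta$. If $p=-1$, then $I(d)\gtrsim1$ and $I(R)\approx I(d)+\mathcal L$. In both cases $I(d)/I(R)\gtrsim1/\mathcal L$.

\emph{The tip near the origin.} Let $K_d=K\cap B_{Cd}$ with $C$ large and fixed. We claim that
\begin{equation}\label{eq:tip}
I(d)\lesssim
\begin{cases}
d^{q-n+1}|K_d|&\text{if }T\ge16nr_2,\\
\int_{K_d}|x|^{q-n+1}\dd x&\text{if }T<16nr_2.
\end{cases}
\end{equation}
By \eqref{eq:T} and \eqref{eq:cone}, it suffices to find a set of normals over which $\int|X|h^p\dd u\gtrsim I(d)$, with $|X|\approx d$ in the first case and $|X|\lesssim d$ in the second.

In the first case take $-1\le\lambda\le-8n\ell/T$. By \eqref{eq:H}, $H\approx|\lambda|T$ and $-T\le X_1\le-T/2$. So the integral is comparable to $\int\!\int_{8n\ell}^Tt^p\dd t\dd\theta\approx I(d)$.

In the second case $d\approx r_2$, and we take $-2\le\lambda\le-\ell/r_2$. By \eqref{eq:H}, $X_1\le2nr_2$ on this interval and $H\le18n\ell$ at its right endpoint. Either $H\le36n\ell$ on the whole interval, or $H$ crosses $[18n\ell,36n\ell]$. Since $|X|\gtrsim H+|\partial_\lambda H|$, either alternative gives $\int|X|H^p\dd\lambda\gtrsim\ell^{p+1}$. Finally, $\int\ell^{p+1}\dd\theta\approx I(d)$; for $p=-1$ this follows from $\ell\ge r_2|\theta\cdot e_2|$. This proves \eqref{eq:tip}.

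If $q>n-2$, we use $|x|^{q-n+1}\le|x_1|^{q-n+1}$ to get $I(d)\lesssim d^{q-n+2}|E'|$. Then \eqref{eq:IR} gives $1/\mathcal L\lesssim(d/R)^{q-n+2}$, which is a contradiction.

\emph{The endpoint $q=n-2$.} Now $n\ge3$ and $I(R)\approx|E'|$. Put
\[
\vartheta=\frac{|K_d|}{d|E'|},\qquad\delta=\sup_{w\in K_d}\|w\|,
\]
so that $\vartheta\lesssim\delta^{n-1}\lesssim1$. We have
\begin{equation}\label{eq:fat}
I(d)/I(R)\lesssim\min\{\vartheta^{1/3},\delta^{3/2}\}.
\end{equation}
In the first case of \eqref{eq:tip} this is immediate. In the second, use $|x|^{-1}\le|x_1x_2|^{-1/2}$ and $d\approx r_2$. Integration over $[-Cd,Cd]\times\delta E'$ gives the bound $\delta^{n-3/2}|E'|$, and H\"older's inequality with exponents $3/2$ and $3$ gives the bound $\vartheta^{1/3}|E'|$.

Define $J=[R_1/4,R_1/2]$ if $p=-1$, and $J=[\sqrt{dR},R_1/2]$ if $p<-1$. By \eqref{eq:fat}, $d/s=o(\delta)$ uniformly for $s\in J$. The sections $K(s)=K\cap\{x_1=s\}$ satisfy $|K(s)|\gtrsim|E'|$ on $J$. On $[R_1/4,R_1/2]$ this follows from the concavity of $|K(s)|^{1/(n-1)}$. If $p<-1$, then $\vartheta\approx1$, so some section with $|s|\le Cd$ has volume $\gtrsim|E'|$, and concavity covers the rest of $J$.

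Choose $w=(w_1,w')\in K_d$ with $\|w\|\ge\delta/2$. Then $\|(0,w')\|\approx\delta$. Let $F(\theta)=\theta\cdot w'$ where $\theta\cdot w'\ge\eta\delta\ell(\theta)$, and let $F=0$ elsewhere. With $\theta$ denoting the normal of the section, (F2) and the monotonicity of mixed volumes give
\[
\int_{\partial K(s)}(\theta\cdot w')_+\dd\cH^{n-2}\gtrsim\delta|E'|,\qquad\int_{\partial K(s)}\ell(\theta)\dd\cH^{n-2}\lesssim|E'|.
\]
Hence, for a small fixed $\eta$, we have $\int_{\partial K(s)}F\gtrsim\delta|E'|$ for $s\in J$.

At boundary points with $x_1=s\in J$, \eqref{eq:H} and $H\ge0$ give $|\lambda|\lesssim\ell/s\lesssim1$. So $|\lambda w_1|=o(\delta\ell)$, and $H\ge\theta\cdot w'+\lambda w_1\ge F/2$ wherever $F>0$. We apply \eqref{eq:T} to the function $x_1F(\theta)\mathbf 1_J(x_1)$. Since $|x|\approx x_1$ on its support, we obtain
\[
\delta|E'|\int_J\frac{\mathrm ds}s\lesssim\int_{\{F>0\}}F\int_{\{X_1\in J\}}H^{p-1}\partial_\lambda H\dd\lambda\dd\theta\lesssim\int_{\{F>0\}}F^{p+1}\dd\theta.
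\]
If $p<-1$, then $\delta\approx1$ and the right-hand side is $\lesssim\int\ell^{p+1}\dd\theta\approx|E'|$. Thus $\mathcal L\lesssim1$. If $p=-1$, we get $\delta\lesssim1/I(R)\lesssim1/\mathcal L$, while \eqref{eq:fat} gives $\delta^{3/2}\gtrsim1/\mathcal L$. Again $\mathcal L\lesssim1$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}: sufficiency]
By \eqref{eq:lower}, every solution satisfies $R^{q-p}\gtrsim1$. This settles $q<p$. Proposition~\ref{prop:main} settles $q>\max\{p,0\}$. Since (B) fails, only the case $n=2$, $p<q=0$ remains.

In this case the equation reads $\mathrm d\xi=fh^p\dd u$, where $\xi=x/|x|$. So $\partial K$ has neither corners nor segments, and $u\mapsto\xi$ is a homeomorphism of $\bS^1$. The polar body $K^\circ$ has radial function $1/h$ and normal $\xi$ at the point $u/h(u)$. Hence
\[
\mathrm d\widetilde C_{0,-p}(K^\circ,\cdot)=h^p\dd u=f^{-1}\dd\xi.
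\]
Proposition~\ref{prop:main}, applied to $K^\circ$, gives $\min h\approx1$.

The radial function $\rho$ of $K$ satisfies $|\mathrm d\log\rho/\mathrm d\xi|=|h'|/h$. Therefore
\[
\log\frac{\max\rho}{\min\rho}\le\Lambda\int_{\bS^1}|h'|h^{p-1}\dd u.
\]
On each side of the square $[-1,1]^2$ the function $h$ is convex and $\gtrsim1$, so $h^p$ has total variation $\lesssim1$ there. By homogeneity, the last integral is $\lesssim1$. Since $\min\rho=\min h$, we conclude that $\max\rho\lesssim1$.
\end{proof}

\section{Positive solutions with large diameter}\label{sec:ex}

Balls show that the estimate fails for $q=p$. The next two lemmas therefore complete the proof of Theorem~\ref{thm:pos}. In all constructions, $\varepsilon>0$ is small, constants depend only on $n,p,q$, and $\langle t\rangle=(1+|t|^2)^{1/2}$.

The first construction extends the examples in \cite{JLW} for $q=n$.

\begin{lemma}
If {\rm(A)} holds, there are origin-symmetric solutions with $f\approx1$ and arbitrarily large diameter.
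\end{lemma}

\begin{proof}
Normalize the measures
\[
(s+\varepsilon)^{q-n}s^{k-1}(1-s)^{n-k-1}\dd s,\qquad
\frac{\sin^{k-1}\vartheta\,\cos^{n-k-1}\vartheta}{(\cos\vartheta+\varepsilon)^{n+p}}\dd\vartheta
\]
to probability measures on $[0,1]$ and $[0,\pi/2]$. Let $\vartheta(s)$ be the increasing map that sends the first to the second. By (A), both measures converge as $\varepsilon\to0$ to finite measures with positive densities. So $\vartheta(1/2)$ stays away from $0$ and $\pi/2$, and the concave functions
\[
a(s)=\int_0^s\cos\vartheta,\qquad b(s)=\int_s^1\sin\vartheta
\]
satisfy $a\approx s$ and $b\approx1-s$.

The hypersurface $(|x'|,|x''|)=(a(s),b(s))$ in $\R^k\times\R^{n-k}$ bounds a convex body $\bar K$ with $\bar h\approx1$. Its normal satisfies $(|v'|,|v''|)=(\sin\vartheta,\cos\vartheta)$. Let $K=A\bar K$ with $A=\operatorname{diag}(I_k,\varepsilon I_{n-k})$. Then $|Ax|\approx s+\varepsilon$ and $\varepsilon|A^{-1}v|\approx\cos\vartheta+\varepsilon$. By the change of variables in Section~\ref{sec:measure}, the density of $\widetilde C_{p,q}(K,\cdot)$ is comparable to a power of $\varepsilon$ times
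\[
\frac{(s+\varepsilon)^{q-n}a^{k-1}b^{n-k-1}}{(\cos\vartheta+\varepsilon)^{-n-p}\sin^{k-1}\vartheta\,\cos^{n-k-1}\vartheta\;\vartheta'(s)}\approx1.
\]
Since $q>p$, a dilate of $K$ has $f\approx1$. For this dilate, \eqref{eq:lower} gives $R^{q-p}\gtrsim\varepsilon^{k-n}\to\infty$.
\end{proof}

The second construction is a needle with the origin near one end.

\begin{lemma}
If $q>p$ and {\rm(B)} holds, there are positive solutions with $f\approx1$ and arbitrarily large diameter.
\end{lemma}

\begin{proof}
The assumptions imply $p<0$ and $b:=\frac{n-2-q}{n-2-p}\in(0,1)$. Define $R$ by
\[
R^{q-p}=\varepsilon^{1-n}J(1/\varepsilon),\qquad J(\zeta)=\int_0^\zeta t^{n-2}\langle t\rangle^{-n-p}\dd t.
\]
The number $J(1/\varepsilon)$ is comparable to $1$, $\log(1/\varepsilon)$, or $\varepsilon^{p+1}$ according as $p>-1$, $p=-1$, or $p<-1$. In all cases $R\to\infty$ and $\varepsilon R\gtrsim R^b$. We build a body of revolution $\{(s,x'):|x'|\le r(s)\}$ from three pieces.

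\emph{The middle piece.} On $[1,R]$ solve
\[
(H^p)'=-s^{q-n+1}(\varepsilon s+H)^{n-2},\qquad H(R)=2\varepsilon R.
\]
The solution is positive and increasing. Set
\[
r(s)=s\Big(\varepsilon+\int_s^RH(\sigma)\sigma^{-2}\dd\sigma\Big).
\]
Then $r-sr'=H$, $r''=-H'/s<0$, $r(R)=\varepsilon R$, and $r'(R)=-\varepsilon$. On this piece
\begin{equation}\label{eq:frev}
f=|x|^{q-n}r^{n-2}H^{1-p}\langle r'\rangle^{n+p}/|r''|.
\end{equation}

The differential equation implies $(H^{p-n+2})'\le-s^{q-n+1}$. Integrating over $[s,2s]$ gives $H\lesssim s^b$ for $s\le R/2$. On $[R/2,R]$ we have $H\le4\varepsilon s$. We insert these bounds in the equation and use $q-n+2+b(n-2)=bp$. For $s\le R/2$ this gives
\begin{equation}\label{eq:Hp}
H(s)^p\approx s^{bp}+(\varepsilon R)^p+\varepsilon^{n-2}\int_s^R\sigma^{q-1}\dd\sigma.
\end{equation}
Fix $q'$ with $p<q'<\min\{q,bp\}$. For $s\le\sigma\le R/2$, each term in \eqref{eq:Hp} is at most $C(s/\sigma)^{q'}$ times its value at $\sigma$. Thus $H(\sigma)\lesssim(\sigma/s)^{q'/p}H(s)$, where $q'/p<1$. Together with the monotonicity of $H$, this shows that
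\[
r\approx\varepsilon s+H\lesssim s\quad\text{on }[1,R].
\]
Hence $|x|\approx s$ and $|r'|\lesssim1$, and \eqref{eq:frev} gives $f\approx1$.

\emph{The far cap.} For $0\le r\le\varepsilon R$ take the concave graph $s=S(r)$ with $S(\varepsilon R)=R$, whose slope $\zeta=-S'(r)$ is determined by
\[
J(\zeta)=\Big(\frac r{\varepsilon R}\Big)^{n-1}J(1/\varepsilon).
\]
It joins the middle piece with a common tangent. On it, $|x|\approx R$ and $\langle\zeta\rangle h=S+r\zeta\approx R$. Consequently
\[
f\approx R^{q-n+1-p}\frac{r^{n-2}\dd r}{\mathrm dJ(\zeta)}\approx\frac{R^{q-p}\varepsilon^{n-1}}{J(1/\varepsilon)}=1.
\]

\emph{The near cap.} We claim that $H(1)\approx1$. By \eqref{eq:Hp}, we need $\varepsilon^{n-2}\int_1^R\sigma^{q-1}\dd\sigma\lesssim1$. This is clear if $q<0$. Let $q\ge0$, so that $n\ge3$. If $p\le-1$, then
\[
\varepsilon^{n-2}R^q=R^pJ(1/\varepsilon)/\varepsilon\lesssim R^{bp}\log R,
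\]
which suffices. If $p>-1$, then $\varepsilon^{n-2}R^q\approx R^{(q+(n-2)p)/(n-1)}$. This exponent is nonpositive by (B), and it is negative when $q=0$. The claim follows.

Put $a=H(1)$ and $a'=r'(1)$, so that $a\approx1$ and $-\varepsilon\le a'\lesssim1$. Close the body with the conic arc
\[
r^2=(a+a's)^2-\tfrac14a^2(1-s)^2,\qquad-\frac a{a+2a'}\le s\le1.
\]
It has positive curvature and joins the middle piece with a common tangent. The pair $(a,a')$ stays in a compact subset of $\{a>0,\ a+2a'>0\}$. So $|x|$, $h$, and the Gauss curvature are all $\approx1$ on this cap, and hence $f\approx1$. The resulting body has the origin in its interior and diameter at least $R$.
\end{proof}

\section{Solutions with the origin on the boundary}\label{sec:zero}

B\"or\"oczky and Saroglou \cite[Theorem 1.5]{BS} studied bodies whose $L_p$ surface area measure is supported in a subspace, and the number $4-n$ already appears as a threshold there. The final step of the next proof adapts their treatment of the borderline case.

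\begin{lemma}\label{lem:zero}
Let $p<1$, $p\le4-n$, and $q>\max\{p,0\}$. If $K$ is a solution with $f\ge1/\Lambda$, then $h$ has at most one zero on $\bS^{n-1}$.
\end{lemma}

\begin{proof}
Two zeros cannot be antipodal, so $h$ would vanish on the arc joining them. For $n=2$ this is impossible, since $h>0$ almost everywhere.

Let $n\ge3$, and allow constants to depend on $K$. Choose coordinates $x=(x',x_{n-1},x_n)$ such that $h(0,\tau,-1)=0$ for $|\tau|\le2c$. Then $2c|x_{n-1}|\le x_n$ on $K$. For small $\beta>0$, let $\Sigma_\beta$ be the set of boundary points with $x\cdot\nu>0$ whose normal is a positive multiple of some $(y,\tau,-1)$ with $|y|\le\beta$ and $|\tau|\le c$. At such a point,
\begin{equation}\label{eq:zero}
0<h(y,\tau,-1)\le x'\cdot y-x_n/2.
\end{equation}
Thus $y\ne0$, and each of $|x_{n-1}|$, $x_n$, and $x\cdot\nu$ is $\lesssim\beta|x'|$.

Projection along $e_n$ is injective on $\Sigma_\beta$ and has Jacobian $\approx1$. If $\Sigma'_\beta\subset\R^{n-2}$ denotes the set of the corresponding $x'$, the equation gives
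\[
\beta^{n-2}\lesssim\int_{\Sigma_\beta}(x\cdot\nu)^{1-p}|x|^{q-n}\dd\cH^{n-1}\lesssim\beta^{2-p}\int_{\Sigma'_\beta}|x'|^{q-p-(n-2)}\dd x'.
\]
As $p\le4-n$, the last integral is $\gtrsim1$. Its integrand is locally integrable because $q>p$. So we reach a contradiction once we show that $|\Sigma'_\beta|\to0$.

Let $F=K\cap\{x_n=0\}$, a compact convex subset of $\R^{n-2}$. By compactness, $\Sigma'_\beta$ lies in any given neighborhood of $F$ for small $\beta$. By \eqref{eq:zero}, $h_F(y)\le x'\cdot y$ with $y\ne0$, so $\Sigma'_\beta$ misses the interior of $F$ in $\R^{n-2}$. Since the boundary of $F$ in $\R^{n-2}$ is null, $|\Sigma'_\beta|\to0$.
\end{proof}

Above the threshold we construct thin wedges. Their shape is suggested by the degenerate body in \cite[Theorem 1.5(ii)]{BS} and by Pogorelov's singular solutions of the Monge--Amp\`ere equation.

\begin{lemma}\label{lem:C}
If $q>0$ and {\rm(C)} holds, there are solutions with $f\approx1$ and arbitrarily large diameter.
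\end{lemma}

\begin{proof}
Put $\gamma=\frac{q+n-4}{p+n-4}>1$. Let $\psi$ be the even function with $\psi(0)=0$ and $\psi''(\xi)=\langle\xi\rangle^{-n-p}$. Since $n+p>4$, both $\psi'$ and $\psi-\xi\psi'\le0$ are bounded. For $Z=(y,\tau)\in\R^{n-2}\times\R$, define
\[
\varrho=\langle y\rangle^\gamma,\qquad\xi=\tau/\varrho,\qquad G(Z)=\varrho+\varepsilon\varrho\,\psi(\xi)-2.
\]
For small $\varepsilon$ we have $a:=1+\varepsilon(\psi-\xi\psi')\in[1/2,1]$. Differentiation gives
\[
DG=(aD\varrho,\varepsilon\psi'),\qquad
D^2G=\begin{pmatrix}aD^2\varrho&0\\0&0\end{pmatrix}+\frac{\varepsilon\psi''}\varrho(-\xi D\varrho,1)^{\otimes2}.
\]
Thus $D^2G>0$, $\langle DG\rangle\approx\langle y\rangle^{\gamma-1}$, and
\[
\det D^2G=\frac{\varepsilon\psi''}\varrho a^{n-2}\det D^2\varrho\approx\varepsilon\varrho^{-1}\langle\xi\rangle^{-n-p}\langle y\rangle^{(n-2)(\gamma-2)}.
\]
The function $y\cdot D\varrho-\varrho$ is at least $-1$ and is asymptotic to $(\gamma-1)\varrho$. Hence
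\[
W:=Z\cdot DG-G=2+a(y\cdot D\varrho-\varrho)\approx\varrho.
\]
Put $U=(Z,-G(Z))$. We have $\varrho-2\le G\le\varrho+C\varepsilon|\tau|$, and $G\le-1/2$ on a fixed neighborhood of $Z=0$. Therefore $|U|\approx\varrho+|\tau|\approx\varrho\langle\xi\rangle$.

Let $K$ be the polar of the closed convex set $\Omega=\{(Z,\sigma):\sigma\le-G(Z)\}$. This set contains a neighborhood of the origin and no line, so $K$ is a convex body containing the origin. The zero set of $h_K$ is the recession cone of $\Omega$. It lies in $\{y=0\}$ because $\gamma>1$. So it is null for $\mathrm du$, and it is null for $\widetilde C_{p,q}(K,\cdot)$ because $p<1$.

Every other normal has the form $u=U/|U|$, with $h_K(u)=1/|U|$ and unique boundary point $x=(DG,1)/W$. In this parametrization
\[
\mathrm du=|U|^{-n}W\dd Z,\qquad x\cdot\nu\dd\cH^{n-1}=W^{-n}\det D^2G\dd Z.
\]
Thus $K$ is a solution with density
\[
f=|U|^{n+p}\langle DG\rangle^{q-n}W^{-q-1}\det D^2G\approx\varepsilon\langle y\rangle^{\gamma(p+n-4)-(q+n-4)}=\varepsilon.
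\]
The value $Z=0$ gives $e_n\in K$. Hence $\varepsilon^{-1/(q-p)}K$ has density $\approx1$ and diameter at least $\varepsilon^{-1/(q-p)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Necessity follows from Lemma~\ref{lem:C}. For sufficiency, the case $q<p$ follows from \eqref{eq:lower}. Let $q>p$, and suppose that (A), (B), and (C) all fail. Then either $p\ge1$, or $h$ has at most one zero by Lemma~\ref{lem:zero}. In both cases Proposition~\ref{prop:main} applies.
\end{proof}

\end{document}
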